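\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Nor}{\mathsf{Nor}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Pic}{\mathsf{Pic}}

\title{Extendable Automorphisms of Rings and C*-Algebras Are Inner}
\author{Claude}
\date{Autonomous unpublished manuscript}

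\begin{document}
\maketitle

\begin{abstract}
Schupp proved that an automorphism of a group is inner if it extends to every larger group. We prove the corresponding statement for unital rings, for algebras over a field, for finite-dimensional algebras, and for arbitrary unital C*-algebras. The central result is that every algebra $A$ has a single extension $B$ such that any automorphism of $A$ which extends to $B$ is polymorphic, that is, comes from the covariant isotropy group of $A$. We then calculate this group. We also determine which group actions extend to every larger algebra, and show that over a commutative base ring the Picard group obstructs Schupp's theorem.
\end{abstract}

\section{Introduction}

An inner automorphism is given by a formula, and the formula still makes sense in any larger structure. If $G$ is a subgroup of $H$ and $g\in G$, then $x\mapsto gxg^{-1}$ is an automorphism of $H$ as well as of $G$. Answering a question of Macintyre, Schupp~\cite{Schupp} proved the converse: an automorphism of $G$ that extends to every group containing $G$ is inner. Pettet~\cite{Pettet} obtained the same result within finite groups. Recently Fournier-Facio~\cite{FF} strengthened Schupp's theorem so as to cover endomorphisms of groups.

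Conjugation by a unit of a ring, or by a unitary of a C*-algebra, extends in the same way, and one may ask whether this again characterizes the inner automorphisms. We call this \emph{Schupp's problem}. Ben Yakoub~\cite{BY} showed that the answer can be negative for algebras over a commutative ring. The case of algebras over a field, including the finite-dimensional case, was left open (see~\cite{AE}), and to our knowledge it has remained so. For a separable simple C*-algebra the answer is positive by a theorem of Kishimoto~\cite{Kishimoto}: an outer automorphism moves some irreducible representation to an inequivalent one, so it does not extend to the corresponding $\cB(H)$. We do not claim this special case as new. The argument already breaks down for very simple type I algebras (Example~\ref{ex:sequences}), and we know of no earlier treatment of general C*-algebras.

More is known when the extensions are required to be coherent. For an object $A$ of a category $\cC$, the \emph{covariant isotropy group} $\Z(A)$ is the group of natural automorphisms of the forgetful functor $A/\cC\to\cC$. An element $\zeta\in\Z(A)$ assigns an automorphism $\zeta_E$ of $E$ to every morphism $A\to E$, compatibly with all morphisms under $A$. Taking the component at $A$ itself gives a homomorphism
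\[
\theta:\Z(A)\to\Aut(A),
\]
and the automorphisms in its image are called \emph{polymorphic}. Bergman~\cite{Bergman} proved that, for groups and for algebras over a field, the polymorphic automorphisms are the inner ones. Hofstra, Parker and Scott~\cite{HPS} developed this into a general method. An element of $\Z(A)$ is determined by its effect on an indeterminate $\x$ freely adjoined to $A$, so it amounts to a term $w(\x)$ that commutes generically with the operations. Such terms can be found by calculating in $A\la\x\ra$.

In Schupp's problem no coherence is given, since the extensions to different overalgebras may be unrelated. Our first contribution is to show that coherence can be forced. We adjoin many indeterminates to $A$, and then enlarge the result to an algebra $B$ in which every ideal carries a label that automorphisms must respect. From one automorphism of $B$ we then extract a term $w(\x)$ of the kind considered in~\cite{HPS}.

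Our second contribution is the resulting solution of Schupp's problem. For a unital ring, a unital algebra over a field, or a unital C*-algebra, an automorphism that extends to this one $B$ is inner (Theorem~\ref{thm:main}). A linearized form of the argument keeps $B$ finite-dimensional when $A$ is (Theorem~\ref{thm:finite}), which is the analogue of Pettet's theorem.

Several ingredients have older sources. The choice of independent indeterminates is a free set argument in the style of Kuratowski~\cite{Kuratowski}. Proposition~\ref{prop:normal} is a relative of the theorem that automorphisms of a non-abelian free group which preserve all normal subgroups are inner~\cite{Lubotzky}. The calculation in Section~\ref{sec:K} is Bergman's when the base is a field, and is a standard descent argument in general. The subring in Lemma~\ref{lem:core} is modelled on the core of a ring~\cite{BK}, and the configuration of submodules in Section~\ref{sec:finite} goes back to Brenner~\cite{Brenner}.

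\section{Algebras and indeterminates}

We treat two settings together. The category $\cC$ is either that of unital associative algebras over a commutative ring $K$, or that of unital C*-algebras. Rings are the case $K=\ZZ$. Homomorphisms and subalgebras are unital, and ideals are two-sided. In the C*-case, homomorphisms preserve adjoints, subalgebras are C*-subalgebras, and ideals are closed. Throughout, $A$ is a non-zero object of $\cC$.

\begin{definition}\
\begin{itemize}
\item An \emph{$A$-algebra} is a homomorphism $m:A\to E$ in $\cC$. Its image need not be central. It is an \emph{extension} of $A$ if $m$ is injective, and we then regard $A$ as a subalgebra of $E$.
\item For an extension $E$, we write $\Aut(E,A)$ for the group of automorphisms of $E$ that map $A$ onto itself.
\item An automorphism of $A$ is \emph{extendable} if it extends to an automorphism of every extension of $A$.
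\item An automorphism of $A$ is \emph{inner} if it has the form $a\mapsto uau^{-1}$ for a unit $u\in A$, which in the C*-case is required to be unitary.
\item An automorphism $\beta$ of an algebra $D$ is \emph{normal} if $\beta(J)=J$ for every ideal $J$ of $D$.
\end{itemize}
\end{definition}

Inner automorphisms are polymorphic, and polymorphic automorphisms are extendable. We shall prove the converse implications.

In the algebraic case we call every element \emph{admissible}. In the C*-case an element is admissible if it has norm at most $1$. For a set $X$, let $A\la X\ra$ be the universal $A$-algebra generated by admissible elements $x\in X$. Morphisms of $A$-algebras $A\la X\ra\to E$ thus correspond to $X$-indexed families of admissible elements of $E$. Sending $X$ to $0$ gives a retraction onto $A$, so $A\la X\ra$ is an extension of $A$. Each of its elements lies in the subalgebra generated by $A$ and countably many members of $X$.

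For $w\in A\la\x\ra$ and admissible $c\in E$, we write $w(c)$ for the image of $w$ under $\x\mapsto c$. If $\zeta\in\Z(A)$ and $w=\zeta_{A\la\x\ra}(\x)$, then naturality gives
\begin{equation}\label{eq:term}
\zeta_E(c)=w(c).
\end{equation}
In particular, $\zeta$ is determined by its component at $A\la\x\ra$. This is the observation underlying~\cite{Bergman,HPS}.

We also need a way to choose indeterminates that do not interfere with each other.

\begin{lemma}\label{lem:free}
Let $X$ be a set of cardinality $\aleph_3$, and for each $x\in X$ let $S(x)\subseteq X$ be a countable set containing $x$. If $X_1,X_2,X_3\subseteq X$ have cardinality $\aleph_3$, then there are $x_i\in X_i$ with $x_i\notin S(x_j)$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
Choose $Y_1\subseteq X_1$ of cardinality $\aleph_1$ and $Y_2\subseteq X_2$ of cardinality $\aleph_2$. Pick $x_3\in X_3$ outside all $S(y)$ with $y\in Y_1\cup Y_2$. Next pick $x_2\in Y_2$ outside all $S(y)$ with $y\in Y_1\cup\{x_3\}$. Finally pick $x_1\in Y_1$ outside $S(x_2)\cup S(x_3)$. Each choice is possible for reasons of cardinality.
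\end{proof}

We call such a triple $(x_1,x_2,x_3)$ \emph{free}.

\section{Isotropy}

The aim of this section is to realize the isotropy group of $A$ inside the symmetries of one extension.

\begin{theorem}\label{thm:retract}
There are an extension $B$ of $A$ and a group homomorphism $\rho:\Aut(B,A)\to\Z(A)$ such that
\[
\theta(\rho(\beta))=\beta|_A \qquad\text{and}\qquad \rho(\zeta_B)=\zeta
\]
for all $\beta\in\Aut(B,A)$ and $\zeta\in\Z(A)$. Consequently, an automorphism of $A$ is extendable if and only if it extends to $B$, if and only if it is polymorphic.
\end{theorem}

The proof has two parts. We first show that normality is enough to produce an element of isotropy. Fix a set $X$ of cardinality $\aleph_3$, put $D=A\la X\ra$, and let $\Nor(D,A)$ be the group of normal automorphisms in $\Aut(D,A)$. For $\zeta\in\Z(A)$, naturality with respect to quotient maps shows that $\zeta_D\in\Nor(D,A)$.

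\begin{proposition}\label{prop:normal}
There is a homomorphism $\sigma:\Nor(D,A)\to\Z(A)$ with $\theta(\sigma(\beta))=\beta|_A$ and $\sigma(\zeta_D)=\zeta$.
\end{proposition}

\begin{proof}
Let $\beta\in\Nor(D,A)$ and $\alpha=\beta|_A$. For any morphism of $A$-algebras $q:D\to E$, the automorphism $\beta$ preserves $\ker q$. It therefore induces an automorphism $\beta_q$ of $q(D)$ with $\beta_q q=q\beta$.

For $x\in X$, let $r_x:D\to A\la\x\ra$ send $x$ to $\x$ and the other indeterminates to $0$. Write $\beta_x=\beta_{r_x}$ and $w_x=\beta_x(\x)$. Choose a countable set $S(x)$ containing $x$ such that $\beta(x)$ lies in the subalgebra generated by $A$ and $S(x)$.

Let $(x_1,x_2,x_3)$ be a free triple, and let $c_1,c_2,c_3$ be admissible elements of an $A$-algebra $m:A\to E$. Let $q:D\to E$ send $x_i$ to $c_i$ and the other indeterminates to $0$. On $A$ and on $S(x_i)$, the map $q$ agrees with $r_{x_i}$ followed by evaluation at $c_i$. Hence
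\begin{equation}\label{eq:triple}
\beta_q(c_i)=w_{x_i}(c_i),\qquad \beta_q(m(a))=m(\alpha(a))\quad(a\in A).
\end{equation}

\emph{The generic term.} Taking $E=A\la\x\ra$ and $c_1=c_2=c_3=\x$ shows that $w_{x_1}=w_{x_2}$ for every free triple. By Lemma~\ref{lem:free}, there are no two subsets of $X$ of cardinality $\aleph_3$ on which $x\mapsto w_x$ takes disjoint sets of values. It follows that some value $w$ is taken $\aleph_3$ times. Otherwise, as $\aleph_3$ is regular, there would be $\aleph_3$ different values, and we could divide them into two sets of that cardinality. It then also follows that $w_x=w$ for all but fewer than $\aleph_3$ elements $x$. Call $x$ \emph{generic for $\beta$} if $w_x=w$.

Lemma~\ref{lem:free} provides a free triple of generic elements. So~\eqref{eq:triple} yields the following.
\begin{quote}
$(*)$ For admissible $c_1,c_2,c_3\in E$, the subalgebra generated by $m(A)$ and the $c_i$ has an automorphism sending $m(a)$ to $m(\alpha(a))$ and $c_i$ to $w(c_i)$.
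\end{quote}

\emph{The natural automorphism.} Put $\zeta_E(c)=w(c)$ for admissible $c$. In the C*-case, $(*)$ shows that $w(tc)=tw(c)$ for $0<t\leq1$, so we can extend $\zeta_E$ to all of $E$ by positive homogeneity. The maps $\zeta_E$ commute with morphisms of $A$-algebras.

Let $E_0$ be the subalgebra generated by $m(A)$ and two admissible elements $c_1,c_2$. Let $\gamma$ be the automorphism of $E_0$ given by $(*)$ with $c_3=0$. For any admissible $c\in E_0$, applying $(*)$ with $c_3=c$ gives another automorphism of $E_0$. It agrees with $\gamma$ on $m(A)$, $c_1$ and $c_2$, so it equals $\gamma$. Thus $\gamma(c)=w(c)$, and $\zeta_E$ restricts to $\gamma$ on $E_0$.

Any two elements of $E$ lie in such a subalgebra $E_0$. Hence $\zeta_E$ is a bijective homomorphism, and $\zeta_E m=m\alpha$. We have obtained an element $\sigma(\beta):=\zeta$ of $\Z(A)$ with $\theta(\zeta)=\alpha$.

\emph{Multiplicativity.} The component of $\sigma(\beta)$ at $A\la\x\ra$ is $\beta_x$, for any $x$ generic for $\beta$. Given $\beta$ and $\beta'$, choose $x$ generic for $\beta$, $\beta'$ and $\beta\beta'$. Since $(\beta\beta')_x=\beta_x\beta'_x$, equation~\eqref{eq:term} gives $\sigma(\beta\beta')=\sigma(\beta)\sigma(\beta')$. Finally, if $\beta=\zeta_D$ for some $\zeta\in\Z(A)$, then $\beta_x=\zeta_{A\la\x\ra}$ for every $x$, so $\sigma(\beta)=\zeta$.
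\end{proof}

The second part makes normality automatic. We attach to each ideal of $D$ an algebra of matrices whose size identifies it.

\begin{proposition}\label{prop:label}
There are an extension $B$ of $D$ and an ideal $I$ with $B=D\oplus I$ such that every automorphism of $B$ preserves $I$ and induces a normal automorphism of $B/I\cong D$.
\end{proposition}

\begin{proof}
Let $(J_i)$ be a list of all proper ideals of $D$ in which the zero ideal occurs twice. Let $q_i:D\to D/J_i$ be the quotient maps, and choose pairwise distinct infinite cardinals $\kappa_i>|D|$.

In the algebraic case, let $I_i$ be the non-unital algebra of $\kappa_i\times\kappa_i$ matrices over $D/J_i$ with finitely many non-zero entries, and let $I=\bigoplus_i I_i$. In the C*-case, let $I_i=(D/J_i)\otimes\mathcal{K}(\ell^2(\kappa_i))$, where $\mathcal K$ denotes the compact operators, and let $I$ be the $c_0$-sum. An element $d\in D$ acts on $I_i$ as the scalar matrix $q_i(d)1$. Let $B=D\oplus I$ be the resulting split extension. In the C*-case it is the subalgebra of $D\times\prod_i M(I_i)$ generated by $D$ and $I$, where $M(I_i)$ is the multiplier algebra.

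By the \emph{size} of an ideal we mean its cardinality in the algebraic case and its density character in the C*-case. Every non-zero ideal contained in $I_i$ has size exactly $\kappa_i$. Indeed, $I_i$ itself has size $\kappa_i$, and a non-zero matrix entry can be moved to any diagonal position by multiplying with matrix units.

A non-zero scalar matrix does not belong to $I_i$. Therefore the left annihilator of $I_i$ in $B$ is
\begin{equation}\label{eq:ann}
\{d+t \mid d\in J_i,\ t\in I,\ t_i=0\}.
\end{equation}

Now let $\beta\in\Aut(B)$ and $j\neq i$. If the ideal $\beta(I_i)\cap I_j$ were non-zero, it would have both size $\kappa_i$ and size $\kappa_j$. So it is zero, and $\beta(I_i)I_j=0$. At least one $j\neq i$ has $J_j=0$, so~\eqref{eq:ann} gives $\beta(I_i)\subseteq I_i$. The same holds for $\beta^{-1}$, whence $\beta(I_i)=I_i$.

Thus $\beta$ preserves $I$, and it also preserves the annihilator~\eqref{eq:ann}. The image of that annihilator in $B/I\cong D$ is $J_i$.
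\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Take $B$ from Proposition~\ref{prop:label}. The quotient map $B\to D$ is a morphism of $A$-algebras. So each $\beta\in\Aut(B,A)$ induces an element $\bar\beta\in\Nor(D,A)$ with the same restriction to $A$, and $\zeta_B$ induces $\zeta_D$. Put $\rho(\beta)=\sigma(\bar\beta)$ and apply Proposition~\ref{prop:normal}.
\end{proof}

\section{C*-algebras, rings and the Picard group}

We can now state the solution of Schupp's problem.

\begin{theorem}\label{thm:main}
Let $A$ be a non-zero unital ring, unital algebra over a field, or unital C*-algebra. Then $A$ has an extension $B$, in the same category, such that an automorphism of $A$ extends to an automorphism of $B$ if and only if it is inner.
\end{theorem}

By Theorem~\ref{thm:retract}, it remains to show that in each of the three cases every element of $\Z(A)$ is conjugation by an element of $A$.

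\subsection{C*-algebras}

Write $U(A)$ for the unitary group of $A$ and $\TT$ for the scalars in it.

\begin{proposition}\label{prop:cstar}
For a unital C*-algebra $A$, conjugation induces an isomorphism $U(A)/\TT\cong\Z(A)$.
\end{proposition}

\begin{proof}
Fix a faithful unital representation $\pi:A\to\cB(H)$. If conjugation by $u\in U(A)$ is trivial on every $A$-algebra, then $\pi(u)$ is central in $\cB(H)$, so $u\in\TT$. This proves injectivity. For surjectivity, let $\zeta\in\Z(A)$.

We first show that $\zeta_E$ fixes every $c\in E$ that commutes with the image of $A$. We may assume that $c$ is self-adjoint, with spectrum $\Omega$. There is a morphism of $A$-algebras $C(\Omega,A)\to E$ sending the function $f(t)=t1$ to $c$. The evaluation maps $C(\Omega,A)\to A$ are morphisms of $A$-algebras, and $\zeta_A$ fixes scalars. So $\zeta$ fixes $f$, and hence fixes $c$.

Every automorphism of $\cB(H)$ is inner, so $\zeta_{\cB(H)}$ is conjugation by a unitary $v$. Let $p\in\cB(\CC\oplus H)$ be the projection onto $\CC$, and regard $\cB(H)$ as the complementary corner. For an $A$-algebra $m:A\to E$, put
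\[
E^\sharp=\cB(\CC\oplus H)\otimes_{\min}E,
\]
made into an $A$-algebra by $a\mapsto p\otimes m(a)+\pi(a)\otimes1$. This construction is functorial in $E$.

The block-diagonal subalgebra of $E^\sharp$ is the product of the $A$-algebras $E$ and $\cB(H)\otimes_{\min}E$. In the second factor, $\cB(H)\otimes 1$ is an $A$-subalgebra and $1_H\otimes E$ commutes with the image of $A$. Naturality and the preceding paragraph therefore give
\[
\zeta(p\otimes e)=p\otimes\zeta_E(e),\qquad
\zeta(T\otimes e)=vTv^*\otimes e\qquad(e\in E,\ T\in\cB(H)).
\]

Fix a unit vector $\xi\in H$, viewed as an operator $\CC\to H$, and put $\eta=v\xi$. The partial isometry $s=\xi\otimes1$ has $s^*s=p\otimes1$ and $ss^*=\xi\xi^*\otimes1$. So $\zeta(s)$ has initial projection $p\otimes1$ and final projection $\eta\eta^*\otimes1$. It follows that $\zeta(s)=\eta\otimes u_E^*$ for a unitary $u_E\in E$. Naturality along $A^\sharp\to E^\sharp$ gives $u_E=m(u_A)$.

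Applying $\zeta$ to the identity $(1_H\otimes e)s=s(p\otimes e)$ yields $eu_E^*=u_E^*\zeta_E(e)$. Hence $\zeta_E(e)=m(u_A)\,e\,m(u_A)^*$ for all $E$ and all $e\in E$.
\end{proof}

\begin{example}\label{ex:sequences}
The algebras $\cB(H)$ alone do not detect outer automorphisms. Let $A$ consist of the sequences in $M_2(\CC)$ that converge to a diagonal matrix, and let $\alpha$ conjugate the $n$th term by $u_n=\mathrm{diag}(1,(-1)^n)$. This automorphism is outer, because no sequence of unitaries $\lambda_nu_n$ with $\lambda_n\in\TT$ converges. Yet it is implemented in every representation: use $u_n$ on the summand belonging to the $n$th term, and the identity on the summand belonging to the limit.
\end{example}

\subsection{Algebras over a commutative ring}\label{sec:K}

Let $A$ be a $K$-algebra. Tensor products in this subsection are over $K$. We assume that $K\to A$ is \emph{pure}, meaning that $N\to N\otimes A$ is injective for every $K$-module $N$. This is automatic when $K$ is a field. We identify $K$ with its image in $A$.

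We use purity in the following form. Write the module $A$ as a filtered colimit of finitely presented modules $M$, each with an element $1_M$ lying over $1$. The map $K\to M$ is pure and has finitely presented cokernel, so it splits (see~\cite[\S4J]{Lam}). Thus there is a linear map $\tau:M\to K$ with $\tau(1_M)=1$. Given finitely many equations in tensor powers of $A$, we can choose $M$, and lifts of the elements involved, so that the equations still hold when specified tensor factors are replaced by $M$. We may then apply $\tau$ in those factors. We call this \emph{contracting} them.

The algebra $A\la X\ra$ is the direct sum, over all words of length $n\geq0$ in $X$, of copies of $A^{\otimes(n+1)}$. For example, $r\in A$ commutes with $\x$ exactly when $r\otimes1=1\otimes r$. Contracting one factor gives
\begin{equation}\label{eq:centre}
r\x=\x r\ \Longrightarrow\ r\in K.
\end{equation}

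Let $\Inv_K(A)$ be the group of $K$-submodules $P\subseteq A$ for which there is a submodule $Q$ with $PQ=QP=K$. For such a $P$, choose $u_j\in P$ and $v_j\in Q$ with $\sum_j u_jv_j=1$. The formula $u=\sum_j u_j(v_ju)$ shows that $P$ is finitely generated and projective. Any endomorphism $f$ of $P$ is multiplication by $\sum_j f(u_j)v_j\in K$. So $P$ has rank one and defines a class in $\Pic(K)$. If this class is trivial, then $P=Ku$, and $uQ=Qu=K$ shows that $u$ is a unit.

\begin{proposition}\label{prop:K}
If $K\to A$ is pure, then $\Z(A)\cong\Inv_K(A)$. The element $\zeta^P$ corresponding to $P$ is characterized by
\[
\zeta^P_E(e)\,u=u\,e\qquad(e\in E,\ u\in P).
\]
If moreover $\Pic(K)=0$, then conjugation induces an isomorphism $A^\times/K^\times\cong\Z(A)$.
\end{proposition}

\begin{proof}
Given $P$, the map $e\mapsto\sum_j u_jev_j$ satisfies the displayed equation, because $v_ju\in K$. It is the only such map, because $1\in PQ$. By this uniqueness it is an algebra homomorphism, it is natural in $E$, and $\zeta^{PP'}=\zeta^P\zeta^{P'}$. So $P\mapsto\zeta^P$ is a homomorphism $\Inv_K(A)\to\Z(A)$. If $\zeta^P$ is trivial, then so is $\zeta^Q$, and~\eqref{eq:centre} gives $P,Q\subseteq K$. Hence $P=K$.

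For surjectivity, let $\zeta\in\Z(A)$ have term $w$. Write $w=\sum_n w_n$ with $w_n$ of degree $n$ in $\x$. Comparing components in $w(\x+\y)=w(\x)+w(\y)$, at the empty word and at the words $\x\y^{n-1}$ for $n\geq 2$, gives $w=w_1$. So $w=\sum_i a_i\x b_i$. Multiplicativity in two and in three indeterminates now reads
\begin{align}
\sum_i a_i\otimes1\otimes b_i&=\sum_{i,l}a_i\otimes b_ia_l\otimes b_l,\label{eq:two}\\
\sum_i a_i\otimes1\otimes1\otimes b_i&=\sum_{i,j,l}a_i\otimes b_ia_j\otimes b_ja_l\otimes b_l.\label{eq:three}
\end{align}
Define $K$-submodules of $A$ by
\[
P=\{u\mid w(\x)u=u\x\},\qquad Q=\{v\mid vw(\x)=\x v\}.
\]
We make three contractions, all with the same $M$ and $\tau$. Let $t_{ij}\in K$ be the value of $\tau$ on the chosen lift of $b_ia_j$, and put
\[
u_j=\sum_i a_it_{ij},\qquad v_j=\sum_l t_{jl}b_l.
\]
Multiplying~\eqref{eq:two} on the right by $a_j$ and contracting the last factor shows that $u_j\in P$. Multiplying it on the left by $b_j$ and contracting the first factor shows that $v_j\in Q$. Contracting the two middle factors of~\eqref{eq:three} shows that $w=\sum_j u_j\x v_j$. In particular $1=w(1)\in PQ$.

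Let $u\in P$ and $v\in Q$. Then $vu\x=vw(\x)u=\x vu$, so $vu\in K$ by~\eqref{eq:centre}. Also, for every $e\in A\la\x\ra$,
\[
\zeta(e)uv=uev=uv\zeta(e).
\]
Since $\zeta$ is surjective on $A\la\x\ra$, the element $uv$ commutes with $\x$, so $uv\in K$. Thus $PQ=K$, and $QP$ is an ideal of $K$. Finally $K=P(QP)Q=(QP)PQ=QP$. Hence $P\in\Inv_K(A)$ and $\zeta=\zeta^P$.

If $\Pic(K)=0$, then every $P$ has the form $Ku$ for a unit $u$, which is unique up to $K^\times$, and $\zeta^{Ku}$ is conjugation by $u$.
\end{proof}

This proves Theorem~\ref{thm:main} for algebras over a field.

\subsection{Rings}

For a ring $A$, the map $\ZZ\to A$ need not be pure. We repair this by changing the base.

\begin{lemma}\label{lem:core}
Every non-zero ring $A$ has a subring $R$ with the following properties.
\begin{enumerate}
\item For every ring homomorphism $A\to E$, the image of $R$ is central in $E$ and is fixed pointwise by all automorphisms of $E$.
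\item $\Pic(R)=0$.
\item $R\to A$ is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a positive integer $n$ satisfies $n=n^2a$ for some $a\in A$. Then $\varepsilon=na$ is an idempotent with $n(1-\varepsilon)=0$. It is central, since $\varepsilon x(1-\varepsilon)=0=(1-\varepsilon)x\varepsilon$ for all $x$. So $A$ is the product of a ring in which $n$ is invertible and a ring in which $n=0$, and such a decomposition is unique. Let $n^\dagger$ be $1/n$ in the first factor and $0$ in the second. Let $R$ be generated by all the elements $n^\dagger$ arising in this way.

The same description of $n^\dagger$ applies in any ring $E$ that receives a homomorphism from $A$. This proves (1).

A subring generated by finitely many $n^\dagger$ is split by the idempotents $nn^\dagger$ into a finite product of quotients of localizations of $\ZZ$. Such a ring has trivial Picard group. Since $\Pic$ commutes with filtered colimits, (2) follows.

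Purity can be checked at each maximal ideal $\m$ of $R$. In $R_\m$ every $n^\dagger$ becomes $0$ or $1/n$, so $R_\m$ is $\mathbb{Q}$, $\ZZ/p^e$ or $\ZZ_{(p)}$. In the first two cases $R_\m$ is self-injective, and the inclusion $R_\m\to A_\m$ splits.

Suppose that $R_\m=\ZZ_{(p)}$ and that $R_\m\to A_\m$ is not pure. Then $p^e\in p^{e+1}A_\m$ for some $e\geq0$. The ideal $\{r\in R\mid rp^e\in p^{e+1}A\}$ contains $p$ and an element outside $\m$. Modulo $p$ every $n^\dagger$ is an integer, so $R/pR=\mathbb{F}_p$ and $\m=pR$. The ideal is therefore all of $R$, that is, $p^e\in p^{e+1}A$. Iterating, $n=p^{e+1}$ lies in $n^2A$. But then $n=n^2n^\dagger$ holds in $\ZZ_{(p)}$, which is impossible. This proves (3).
\end{proof}

By (1), the isotropy group of $A$ as a ring is the same as its isotropy group as an $R$-algebra. By (2), (3) and Proposition~\ref{prop:K}, this group is $A^\times/R^\times$, acting by conjugation. The proof of Theorem~\ref{thm:main} is complete.

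\section{Further examples and applications}

\subsection{Finite-dimensional algebras}\label{sec:finite}

The algebra $B$ constructed above is very large. When $A$ is finite-dimensional, it suffices to adjoin two indeterminates linearly and to label finitely many ideals.

\begin{theorem}\label{thm:finite}
Every non-zero finite-dimensional algebra $A$ over a field $k$ has a finite-dimensional extension $B$ such that an automorphism of $A$ extends to $B$ if and only if it is inner.
\end{theorem}

\begin{proof}
\emph{The indeterminates.} Let $L=A\x\oplus A\y$ be a free left $A$-module. Call the submodules $A\x$, $A\y$ and $A(\x+r\y)$ \emph{distinguished}, where $r$ runs through a basis of $A$ containing $1$. Let $V$ be the left regular module, and put $C=\End_k(V)$ and $M=L\otimes_kV^*$. Then $M$ is an $(A,C)$-bimodule, and we form
\[
D=\begin{pmatrix}A&M\\0&C\end{pmatrix}.
\]
We embed $A$ diagonally, using its action on $V$ in the second entry. Let $J_1,\dots,J_n$ be the ideals $A\oplus M$, $M\oplus C$ and $L'\otimes V^*$, where $L'$ is distinguished. In $A\oplus M$, the summand $A$ is the upper left corner.

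\emph{The labels.} Choose free $A$-modules $V_1,\dots,V_n$ whose dimensions over $k$ are finite, pairwise distinct, and larger than $\dim D$. Put $C_i=\End_k(V_i)$ and $N_i=(D/J_i)\otimes_kV_i^*$, and let
\[
B=\begin{pmatrix}D&\bigoplus_iN_i\\0&\prod_iC_i\end{pmatrix},
\]
again with $A$ embedded diagonally. Let $e_i$ be the identity of $C_i$, and let $I_i=Be_iB=N_i\oplus C_i$.

Suppose that $\beta\in\Aut(B)$ extends $\alpha\in\Aut(A)$. The algebra $C_i$ is the only simple factor of $B/\mathrm{rad}\,B$ of its dimension. So $\beta(e_i)$ and $e_i$ are congruent modulo the radical, and hence are conjugate. Thus $\beta(I_i)=I_i$. It follows that $\beta$ induces an automorphism $\bar\beta$ of $B/\sum_iI_i=D$, which extends $\alpha$. The left annihilator of $I_i$ has image $J_i$ in $D$, so $\bar\beta(J_i)=J_i$ for every $i$.

\emph{The conjugating element.} The automorphism $\bar\beta$ preserves $M$, and it acts on $D/M=A\times C$ as $\alpha\times\gamma$ for some $\gamma\in\Aut(C)$. By the Skolem--Noether theorem, $\gamma(c)=vcv^{-1}$ for a unit $v\in C$. Since $M^2=0$, we have
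\[
\bar\beta(azc)=\alpha(a)\bar\beta(z)\gamma(c)\qquad(a\in A,\ z\in M,\ c\in C).
\]
So $z\mapsto\bar\beta(z)v$ is a $C$-linear automorphism of $L\otimes V^*$, and hence equals $\varphi\otimes1$ for a linear bijection $\varphi$ of $L$. This map satisfies $\varphi(al)=\alpha(a)\varphi(l)$ and maps each distinguished submodule onto itself.

Write $\varphi(\x)=u\x$ and $\varphi(\y)=u'\y$. The element $\varphi(\x+r\y)=u\x+\alpha(r)u'\y$ lies in $A(\x+r\y)$, so $\alpha(r)u'=ur$. Taking $r=1$ gives $u'=u$. From $\varphi(A\x)=A\x$ we get $Au=A$, so $u$ is a unit. Therefore $\alpha(r)=uru^{-1}$ on a basis of $A$, and $\alpha$ is inner. The converse is clear.
\end{proof}

\subsection{Group actions and algebras without unit}

Since the map $\rho$ of Theorem~\ref{thm:retract} is a homomorphism, it also controls the simultaneous extension of several automorphisms.

\begin{corollary}
An action of a group $\Gamma$ on a unital C*-algebra $A$ extends to an action on every extension of $A$ if and only if it lifts to a homomorphism $\Gamma\to U(A)/\TT$. The same holds for an algebra over a field $k$, with $A^\times/k^\times$ in place of $U(A)/\TT$.
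\end{corollary}

\begin{proof}
A lift acts on every extension by conjugation. Conversely, compose an action $\Gamma\to\Aut(B,A)$ with $\rho$ and use Proposition~\ref{prop:cstar} or Proposition~\ref{prop:K}.
\end{proof}

This condition is stronger than asking each element of $\Gamma$ to act by an inner automorphism. Let $(\ZZ/2)^2$ act on $M_2(\CC)\times\CC$ through the Pauli matrices on the first factor. Any unitaries implementing the two generators have commutator $(-1,1)$, which is not a scalar. So this action fails to extend to some larger C*-algebra.

\begin{corollary}
An automorphism $\alpha$ of a non-unital C*-algebra $A$ extends to every C*-algebra containing $A$ if and only if it is conjugation by a unitary in the unitization $A^+$.
\end{corollary}

\begin{proof}
If $A\subseteq E$, then a unitary of $A^+$ lies in $E^+$ and normalizes the ideal $E$. Conversely, let $B$ be the algebra that Theorem~\ref{thm:main} provides for $A^+$. An automorphism of $B$ extending $\alpha$ fixes $1$, so it extends the unitization of $\alpha$. The latter is therefore inner.
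\end{proof}

Multiplier unitaries are thus not enough. For instance, conjugation by a unitary $v$ on the compact operators extends to every larger C*-algebra only when $v$ is a scalar plus a compact operator.

\subsection{The Picard group as an obstruction}

Theorem~\ref{thm:retract} holds over every commutative ring. Together with Proposition~\ref{prop:K}, it identifies a precise reason why Schupp's theorem can fail in that generality.

\begin{proposition}
For a non-zero commutative ring $K$, the following are equivalent.
\begin{enumerate}
\item Whenever $K\to A$ is pure, every extendable automorphism of the $K$-algebra $A$ is inner.
\item $\Pic(K)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (2) implies (1) by Theorem~\ref{thm:retract} and Proposition~\ref{prop:K}. Conversely, let $P$ be an invertible $K$-module, and put $N=\bigoplus_{n\in\ZZ}P^{\otimes n}$ and $A=\End_K(N)$. Since $K$ is a direct summand of $N$, the map $K\to A$ splits and the centre of $A$ is $K$. Multiplication in the graded algebra $N$ embeds $P$ and $Q=P^{\otimes(-1)}$ in $A$, with $PQ=QP=K$. So $\theta(\zeta^P)$ is an extendable automorphism of $A$.

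If this automorphism is conjugation by a unit $u$, then $u^{-1}P$ and $Qu$ are central. They are thus ideals of $K$ whose product is $K$. Hence $u^{-1}P=K$, and $P$ is free.
\end{proof}

\section{Conclusions and future work}

For rings, algebras over a field and C*-algebras, we have shown that the extendable, the polymorphic and the inner automorphisms coincide, and that one extension is enough to test for this. The description of isotropy by a term in an indeterminate thus applies even when no naturality is assumed. Several questions are not settled by our arguments.

\begin{enumerate}
\item Our C*-algebra $B$ is never separable. If $A$ is separable, can $B$ be chosen separable? The proof of Proposition~\ref{prop:normal} uses uncountably many indeterminates.

\item For algebras over a field, Bergman~\cite{Bergman} showed that the coherently extendable endomorphisms are the maps $r\mapsto\sum_ia_irb_i$ with $b_ia_j=\delta_{ij}$ and $\sum_ia_ib_i=1$. Are these the only endomorphisms that extend to every larger algebra? This would be the analogue of~\cite{FF}. Our $B$ cannot decide the question, because it retracts onto $A$.

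\item Our method relies on a rich supply of ideals. Schupp's problem within the class of division rings, or of von Neumann factors, would need another way of labelling indeterminates.

\item It would be interesting to know for which quasi-equational theories, in the setting of~\cite{HPS}, every extendable automorphism is polymorphic. Some hypothesis is needed, since every automorphism of a vector space is extendable.
\end{enumerate}

\end{document}
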